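\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Stable Phase-Locking and Spiral Waves in Infinite Networks of General Limit-Cycle Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weakly coupled oscillators are usually studied through their phase model. The classical justification needs a spectral gap, which typically closes as the network grows. We prove that Ermentrout's stability criterion holds for the unreduced oscillators on every finite or infinite weighted directed graph with bounded input weight. The admissible coupling strength and the size of the admissible perturbations do not depend on the graph. No symmetry, volume growth or linear decay is assumed. The proof finds a random walk hidden in the linearized equations, although these have no maximum principle. Its recurrence and Liouville properties determine the fate of perturbations. We then construct stable spiral waves on the infinite square lattice for general kinetics. Free spirals exist when the interaction function is increasing on $(-\pi/2,\pi/2)$ and dispersive, however far it is from being odd. Spirals anchored at a large hole exist for every generic synchronizing oscillator. Both kinds attract all small bounded perturbations, site by site and up to a shift in time.
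\end{abstract}

\section{Introduction}\label{sec:intro}

Travelling and rotating waves of rhythmic activity are seen in cortical tissue, in the heart and in arrays of chemical reactors. A standard model of such a medium is the network
\begin{equation}\label{full}
\dot X_v=F(X_v)+\eps\sum_{u\in V}A_{vu}G_{vu}(X_v,X_u),\qquad X_v\in\R^m,\quad v\in V.
\end{equation}
Here $V$ is finite or countable, $F$ has an attracting limit cycle, the weights $A_{vu}\ge0$ describe the connections, and $\eps>0$ is small. Averaging replaces \eqref{full} by the phase model
\begin{equation}\label{phase}
\dot\theta_v=1+\eps\sum_{u\in V}A_{vu}H_{vu}(\theta_u-\theta_v).
\end{equation}
For a finite, strongly connected network, Ermentrout \cite{E} showed that a phase-locked solution of \eqref{phase} is stable if $H'_{vu}$ is positive at the phase difference across every connection. Malkin's theorem \cite{HI} carries this conclusion over to \eqref{full}. It does so by treating the neglected terms, of order $\eps^2$, as small compared with a spectral gap. For a synchronous $n\times n$ array the gap has order $\eps n^{-2}$, and on the infinite lattice it is absent. At a fixed coupling strength, therefore, this argument says nothing about large arrays.

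Bramburger \cite{B1} approached infinite networks through random walks. He proved that phase-locked solutions of \eqref{phase} are stable under small summable perturbations when the linearization is symmetric and its graph has a Poincar\'e inequality and polynomial volume growth of order at least two. He asked for a theory covering directed graphs and graphs of lower dimension, and later allowed a summable antisymmetric part \cite{B2}. A main motivation was the rotating wave on $\Z^2$, known on finite arrays from work of Paullet and Ermentrout \cite{PE}. Bramburger constructed this wave for $H=\sin$ \cite{B3}, and for Lambda-Omega lattices whose shear vanishes with the coupling \cite{B4}. His stability theorem for Lambda-Omega lattices \cite{B5} excludes shear and assumes decay of a linear semigroup. For the rotating wave its hypotheses are supported there by numerical and heuristic evidence. All of these systems have a rotational symmetry in the state variable, which models of neurons and of chemical reactions lack.

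We treat \eqref{full} itself, for an arbitrary attracting hyperbolic cycle. Our main result, Theorem~\ref{thm:main}, says that Ermentrout's condition, imposed uniformly, implies nonlinear stability in $\ell^\infty$ with constants that do not depend on the network. On a strongly connected network, localized perturbations always converge to a time shift of the pattern. Non-localized perturbations all approach the orbit of the pattern if and only if an associated random walk has the Liouville property. In Theorems~\ref{thm:rot}, \ref{thm:holes} and~\ref{thm:spiral} we construct rotating and spiral waves of \eqref{full} on infinite planar lattices, and prove them stable, under explicit conditions on $H$ alone.

The main difficulty is that eliminating the amplitudes leaves a linear equation for the phases whose matrix $\cL$ has entries of both signs between arbitrarily distant vertices. There is then no maximum principle, no self-adjointness and no gap. We show that $e^{t\cL}$ becomes a stochastic matrix, for every $t\ge0$, after multiplication by one fixed resolvent of $\cL$. Maximum norm bounds for sign-changing kernels with constant coefficients go back to Thom\'ee \cite{T}, and the related property of eventual positivity is known to be fragile under perturbation \cite{DG}. We borrow three further ideas: algebras of exponentially localized matrices \cite{BM}, the use of a modulated phase \cite{DSSS}, and the integration of a quadratic identity against the adjoint kernel \cite{Ev}. That a non-odd $H$ makes entrainment robust was recognized in \cite{KE,SSK}.

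Section~\ref{sec:system} introduces coordinates and phase-locked solutions. Section~\ref{sec:graphs} constructs the random walk. The stability theorem is stated in Section~\ref{sec:stab} and proved in Section~\ref{sec:proof}. Section~\ref{sec:appl} contains the applications, and Section~\ref{sec:disc} describes what remains open.

\section{The Oscillator System}\label{sec:system}

The following assumption is in force throughout.

\begin{hyp}\label{hyp:net}
The vector field $F$ is smooth and has a periodic orbit $\gamma$ of least period $2\pi$ whose nontrivial Floquet multipliers lie in the open unit disc. We have $A_{vu}\ge0$ and $\sum_uA_{vu}\le D$ for all $v$. The functions $G_{vu}$ have $C^3$ norm at most $C_G$ on a fixed neighbourhood of $\gamma\times\gamma$.
\end{hyp}

Degrees may be infinite, and the terms with $u=v$ allow differences of order $\eps$ between the oscillators.

The asymptotic phase $\varphi$ is smooth near $\gamma$ \cite{G}. Complete it to coordinates $x=(\varphi,r)$ in which $\gamma=\{r=0\}$. The linearized equation for $r$ has a periodic quadratic Lyapunov function, which a $\varphi$-dependent linear change of $r$ turns into $|r|^2$. Thus, for $|r_v|\le r_0$, system \eqref{full} reads
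\begin{equation}\label{sys}
\begin{split}
\dot\varphi_v&=1+\eps\sum_uA_{vu}g_{vu}(x_v,x_u),\\
\dot r_v&=f(x_v)+\eps\sum_uA_{vu}k_{vu}(x_v,x_u),
\end{split}
\end{equation}
where, for some $\mu>0$,
\begin{equation}\label{damp}
f(\varphi,0)=0,\qquad \xi\cdot\partial_rf(\varphi,r)\xi\le-\mu|\xi|^2 .
\end{equation}
We lift the phases to $\R$. The interaction functions in \eqref{phase} are
\[
H_{vu}(\theta)=\frac1{2\pi}\int_0^{2\pi}g_{vu}\big((s,0),(s+\theta,0)\big)\,ds .
\]

\begin{defn}
A solution $\bar x$ of \eqref{sys} is {\bf phase-locked}, with period $T>0$, if $\bar x_v(t+T)=\bar x_v(t)+(2\pi,0)$ for all $v$ and $t$. Its {\bf phase-lags} are $\bar\theta_v=\bar\varphi_v(0)$.
\end{defn}

Since $\frac d{dt}|\bar r_v|\le-\mu|\bar r_v|+C\eps$, such a solution satisfies
\begin{equation}\label{near}
T=2\pi+O(\eps),\quad \bar x_v(t)=(t+\bar\theta_v,0)+O(\eps),\quad \dot{\bar x}_v(t)=(1,0)+O(\eps),
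\end{equation}
uniformly in $v$ and $t\in[0,T]$. Linearizing the coupling terms of \eqref{phase} at these lags gives
\begin{equation}\label{L0}
[L^0\psi]_v=\sum_uA_{vu}w_{vu}(\psi_u-\psi_v),\qquad w_{vu}=H'_{vu}(\bar\theta_u-\bar\theta_v).
\end{equation}

\section{Graph Networks with Signed Weights}\label{sec:graphs}

\subsection{Preliminary Definitions}

Inequalities between vectors or matrices are entrywise, as are absolute values and squares of vectors. For a matrix $B$ with scalar or block entries, $|B|$ is the matrix of their norms. We write $\one$ for the constant vector. A matrix is \emph{stochastic} if it is nonnegative and its rows sum to one.

Let $J_{vv}=1$ and $J_{vu}=A_{vu}$ for $u\ne v$. In this section we fix $0<a\le b$, an integer $\ell\ge1$, and matrices $A^+$ and $L$ such that
\begin{equation}\label{struct}
\begin{gathered}
0\le A^+\le J-I,\qquad J\le(I+A^+)^\ell,\\
L\one=0,\qquad aA^+_{vu}\le L_{vu}\le bJ_{vu}\quad(u\ne v).
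\end{gathered}
\end{equation}
Thus $L$ generates a random walk, and every connection can be replaced by short paths in $A^+$. Set
\begin{gather*}
\nu=a+bD,\qquad M=2\nu,\qquad \kappa=\frac1{50},\qquad \lambda=\frac M\kappa,\\
h=\frac2\lambda+\frac1M,\qquad \Lambda=\Big(\frac{\lambda+1+\nu}a\Big)^\ell .
\end{gather*}
The row sums of $J$ are at most $D+1\le\Lambda$. Define
\[
\|B\|_*=\inf\Big\{\sum_{n\ge0}b_n(2\Lambda)^n:\ b_n\ge0,\ |B|\le\sum_{n\ge0}b_nJ^n\Big\}.
\]
This norm is submultiplicative and dominates the operator norm on $\ell^\infty(V)$. It is complete, because dominating series can be added.

\begin{defn}
The symbol $\cJ$ denotes a series $\sum b_nJ^n$, with $b_n\ge0$, such that $\sum b_nz^n$ has radius of convergence at least $2\Lambda$. Like the positive constants $c$ and $C$, it may change from one occurrence to the next. In Sections~\ref{sec:graphs}--\ref{sec:proof}, the numbers $c$, $C$ and $b_n$ depend only on $a,b,\ell,D,F$ and $C_G$.
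\end{defn}

Sums and products of such series are of the same kind, and $|B|\le\|B\|_*\cJ$. The Cauchy--Schwarz inequality gives $(\cJ y)^2\le\cJ(y^2)$. For $\psi\in\R^V$ put
\[
\Gamma_v=\sum_uJ_{vu}(\psi_u-\psi_v)^2,\qquad \Gamma^+_v=\sum_uA^+_{vu}(\psi_u-\psi_v)^2 .
\]

\begin{lem}\label{lem:paths}
We have $\sum_u\cJ_{vu}(\psi_u-\psi_v)^2\le[\cJ\Gamma]_v$ and $\Gamma\le\ell^2\Lambda^\ell J^\ell\Gamma^+$.
\end{lem}

\begin{proof}
Expand $J^n$ as a sum over paths and apply Cauchy--Schwarz along each path. This gives
\[
\sum_u[J^n]_{vu}(\psi_u-\psi_v)^2\le n\sum_{k<n}\Lambda^{n-1-k}[J^k\Gamma]_v .
\]
Multiply by $b_n$ and sum. For each $\varrho\in(\Lambda,2\Lambda)$ we have $b_n=O(\varrho^{-n})$, so the coefficient of $J^k\Gamma$ is $O((k+1)\varrho^{-k})$. This proves the first claim. For the second, use \eqref{struct} and the same inequality with $I+A^+$ in place of $J$ and $n=\ell$.
\end{proof}

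\subsection{A Hidden Random Walk}

We first need a fact about one family of power series.

\begin{lem}\label{lem:scalar}
For $t\ge0$ write
\[
\frac1{2-z}\exp\Big(Mt\,\frac{z-1}{1+\kappa z}\Big)=\sum_{n\ge0}c_n(t)z^n,\qquad c_{-1}=0 .
\]
Then $c_n(t)\ge0$ and $\sum_n c_n(t)=1$. Moreover $\sum_n|c_n(t)-c_{n-1}(t)|\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $s=Mt(1+\kappa)/\kappa$ and $q(z)=e^{sz/(1+z)}=\sum q_kz^k$. The exponential in the statement equals $e^{-Mt}q(\kappa z)$, so
\begin{equation}\label{cn}
c_n(t)=e^{-Mt}2^{-n-1}\sum_{k\le n}(2\kappa)^kq_k .
\end{equation}
From $(1+z)^2q'=sq$ we get $q_0=1$, $q_1=s$ and
\[
(k+1)q_{k+1}=(s-2k)q_k-(k-1)q_{k-1}.
\]
If $q_k\ge q_{k-1}\ge0$ and $1\le k\le s/4$, the right side is at least $(s-3k+1)q_k\ge(k+1)q_k$. By induction, $q_k\ge0$ for $k\le s/4$. On the unit disc $\mathrm{Re}\,\frac z{1+z}\le\frac12$, so Cauchy's estimate gives $|q_k|\le e^{s/2}\le e^{2k}$ for $k>s/4$. Since $2\kappa e^2<1/3$, the sum in \eqref{cn} is at least $1-\sum_{k\ge1}3^{-k}>0$. Setting $z=1$ shows that the $c_n(t)$ form a probability distribution.

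The variance of this distribution is an affine function of $t$. Also
\[
\mathrm{Re}\,\frac{e^{i\xi}-1}{1+\kappa e^{i\xi}}=-\frac{(1-\kappa)(1-\cos\xi)}{|1+\kappa e^{i\xi}|^2},
\]
so Parseval's identity gives $\sum|c_n-c_{n-1}|^2\le Ct^{-3/2}$. By Cauchy--Schwarz, the indices within distance $t$ of the mean contribute $O(t^{-1/4})$ to $\sum|c_n-c_{n-1}|$. By Chebyshev's inequality the others contribute $O(t^{-1})$.
\end{proof}

\begin{prop}\label{prop:walk}
Let $\cL=L+B$, where $B\one=0$ and $\|B\|_*\le\min\{1,M/4\}$. Then $I-h\cL$ is invertible on $\ell^\infty(V)$, and
\begin{equation}\label{Kt}
K_t=(I-h\cL)^{-1}e^{t\cL}
\end{equation}
is a stochastic matrix for every $t\ge0$. Furthermore,
\begin{equation}\label{harnack}
K_0\ge cI,\qquad JK_t\le\Lambda K_t,\qquad K_tJ\le\Lambda K_t,
\end{equation}
and $\|\cL K_t\|_{\infty\to\infty}\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
The resolvent $R_0=(\lambda+1-L)^{-1}$ is nonnegative, with row sums $1/(\lambda+1)$. Since $L+\nu I\ge a(I+A^+)$,
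\[
aR_0(I+A^+)\le R_0(L+\nu I)=(\lambda+1+\nu)R_0-I .
\]
Hence $R_0\ge cI$ and $R_0J\le\Lambda R_0$. In the same way $JR_0\le\Lambda R_0$. It follows that $|B|R_0\le R_0$ and $R_0|B|\le R_0$. The matrices $(I+B)R_0$ and $R_0(I+B)$ are therefore nonnegative, and their row sums are $1/(\lambda+1)<1$. Writing $\lambda-\cL=(\lambda+1-L)-(I+B)$, we obtain
\[
R:=\lambda(\lambda-\cL)^{-1}=\lambda R_0\sum_{n\ge0}\big((I+B)R_0\big)^n=\lambda\sum_{n\ge0}\big(R_0(I+B)\big)^nR_0 .
\]
Thus $R$ is stochastic, $R\ge cI$, $JR\le\Lambda R$ and $RJ\le\Lambda R$.

Now put $Q=R(I+\cL/M)$. We have $I+L/M\ge I/2$ and $R|B|\le MR/4$, so $Q\ge R/4$. Hence $Q$ is stochastic. The identity $\cL R=\lambda(R-I)$ gives
\[
I+\kappa Q=(1+\kappa)R,\qquad M(Q-I)=(1+\kappa)\cL R,\qquad 2I-Q=R(I-h\cL).
\]
In particular $I-h\cL$ is invertible, and $\cL=M(Q-I)(I+\kappa Q)^{-1}$. Substituting $Q$ for $z$ in Lemma~\ref{lem:scalar} yields
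\[
K_t=R\sum_nc_n(t)Q^n,\qquad \cL K_t=\frac M{1+\kappa}\sum_n\big(c_{n-1}(t)-c_n(t)\big)Q^n .
\]
Since $R$ and $Q$ commute, all assertions follow.
\end{proof}

We shall use \eqref{harnack} mostly in the form
\begin{equation}\label{absorb}
\cJ K_t+K_t\cJ\le CK_t,\qquad |e^{t\cL}|+|\partial_tK_t|\le CK_t .
\end{equation}
The second bound follows from the first, because $e^{t\cL}=(I-h\cL)K_t$, $\partial_tK_t=\cL K_t$ and $|\cL|\le\cJ$.

\section{A Stability Theorem for General Oscillators}\label{sec:stab}

We impose Ermentrout's condition in a uniform form. As in \cite{B1}, a connection may fail to be attracting if it can be bypassed. This is needed at the core of a rotating wave.

\begin{hyp}\label{hyp:erm}
The weights in \eqref{L0} satisfy $-\eta\le w_{vu}\le b$ whenever $u\ne v$ and $A_{vu}>0$. Let $A^+_{vu}=A_{vu}$ if $u\ne v$ and $w_{vu}\ge a$, and let $A^+_{vu}=0$ otherwise. Then $J\le(I+A^+)^\ell$.
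\end{hyp}

If $a\le w_{vu}\le b$ on all connections, the hypothesis holds with $\ell=1$. For a solution $x$ of \eqref{sys} we write
\[
y(t)=\big\{|x_v(t)-\bar x_v(t)|\big\}_{v\in V}.
\]
We call the perturbation \emph{localized} if $y(0)$ is a uniform limit of finitely supported vectors.

\begin{thm}\label{thm:main}
There is an $\eta>0$ depending only on $a,b,\ell,D$, and there are $\eps_0,\delta_0,C>0$ depending only on these numbers and on $F,C_G$, such that the following holds. Let $0<\eps\le\eps_0$, and let $\bar x$ be a phase-locked solution of \eqref{sys} satisfying Hypothesis~\ref{hyp:erm}. Then there is a matrix $\cL$ with $\|\cL-L^0\|_*\le C\eps$ for which the matrices \eqref{Kt} are stochastic, and:
\begin{enumerate}
\item Every solution with $\|y(0)\|_\infty\le\delta_0$ exists for all $t\ge0$ and satisfies
\begin{equation}\label{pointwise}
y(t)\le CK_{\eps t}\,y(0).
\end{equation}
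In particular $\|y(t)\|_\infty\le C\|y(0)\|_\infty$.
\end{enumerate}
Suppose also that the network is strongly connected. Then the Markov chain with transition matrix $K_0$, which we call the {\bf phase walk}, is irreducible, and the solutions in part 1 behave as follows.
\begin{enumerate}
\setcounter{enumi}{1}
\item If the phase walk is not positive recurrent, then $\|y(t)\|_\infty\to0$ for every localized perturbation.
\item If it is positive recurrent, then for every perturbation, localized or not, there is a constant $\sigma$ with $|\sigma|\le C\|y(0)\|_\infty$ such that $x_v(t)-\bar x_v(t+\sigma)\to0$ for each $v$.
\item All bounded harmonic functions of the phase walk are constant if and only if, for every perturbation, there is a function $\sigma(t)\in[-1,1]$ such that $x_v(t)-\bar x_v(t+\sigma(t))\to0$ for each $v$.
\end{enumerate}
\end{thm}

Parts 2 and 3 together give a conclusion that requires no knowledge of the walk.

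\begin{cor}
In the setting of Theorem~\ref{thm:main}, on a strongly connected network, every small localized perturbation of $\bar x$ converges at each site to one time shift of $\bar x$.
\end{cor}

\begin{rmk}
A phase model is the special case of \eqref{sys} with no variable $r$ and with $g_{vu}=H_{vu}(\varphi_u-\varphi_v)$. The construction below then gives $\cL=L^0$, and the size of $\eps$ is only a choice of time scale. In this case \eqref{pointwise} turns the heat kernel bounds used in \cite{B1} into the decay rates proved there.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, $\eps$ is taken small in terms of the permitted constants. We begin with an exact reduction of the linearized equation. By \eqref{damp} and \eqref{near} we have $\partial_\varphi f(\bar x_v)=O(\eps)$. The Jacobian of \eqref{sys} along $\bar x$, split into phases and amplitudes, is therefore
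\[
\cA(t)=\begin{pmatrix}\eps\cA_{11}&\eps\cA_{12}\\ \eps\cA_{21}&\cA_0+\eps\cA_{22}\end{pmatrix},\qquad \cA_0=\mathrm{diag}\,\partial_rf(\bar x_v(t)),\qquad|\cA_{ij}|\le CJ .
\]
The blocks are $T$-periodic and continuous in the norm $\|\cdot\|_*$.

\begin{lem}\label{lem:floquet}
There are a constant matrix $\cL$ and a $T$-periodic $C^1$ family $W=(W_1,W_2)$ such that
\begin{gather}
\dot W+W\cA=\eps\cL W,\qquad W\dot{\bar x}=\one,\qquad\cL\one=0,\label{intertwine}\\
\|W-(I,0)\|_*+\|\dot W\|_*+\|\cL-L^0\|_*\le C\eps .\label{Wsmall}
\end{gather}
\end{lem}

\begin{proof}
Let $\Phi(s,t)$ be the propagator of $\cA_0$. It is block diagonal, and $\|\Phi(s,t)\|_*\le e^{-\mu(s-t)}$ for $s\ge t$. The right side of
\[
U(t)=-\eps\int_t^\infty\big[(\cA_{11}+U\cA_{21})U-\cA_{12}-U\cA_{22}\big](s)\,\Phi(s,t)\,ds
\]
is a contraction on the continuous $T$-periodic families with $\|U\|_*\le1$. Its fixed point has $\|U\|_*\le C\eps$. With $E=\cA_{11}+U\cA_{21}$, differentiation gives
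\[
(0,\dot U)+(I,U)\cA=\eps E\,(I,U).
\]

Let $\dot P=\eps EP$ and $P(0)=I$. Define $\tilde\cL=(\eps T)^{-1}\log P(T)$ by the power series. In the norm $\|\cdot\|_*$,
\[
\tilde\cL=\frac1T\int_0^T\cA_{11}\,dt+O(\eps)=L^0+O(\eps).
\]
Here we used \eqref{near}: the derivatives of $g_{vu}$ in its first and second phase have averages $-w_{vu}+O(\eps)$ and $w_{vu}+O(\eps)$. The family $\tilde W=e^{\eps t\tilde\cL}P(t)^{-1}(I,U)$ is $T$-periodic, equals $(I,0)+O(\eps)$, and satisfies the first identity in \eqref{intertwine} with $\tilde\cL$ in place of $\cL$.

Since $\dot{\bar x}$ solves the linearized equation, $\omega=\tilde W\dot{\bar x}=\one+O(\eps)$ is a periodic solution of $\dot\omega=\eps\tilde\cL\omega$. The operator $e^{\eps T\tilde\cL}-I$ is $\tilde\cL$ times an invertible operator. Hence $\tilde\cL\omega=0$, and $\omega$ does not depend on $t$. Put
\[
W=\mathrm{diag}(\omega)^{-1}\tilde W,\qquad\cL=\mathrm{diag}(\omega)^{-1}\tilde\cL\,\mathrm{diag}(\omega).
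\]
This gives \eqref{intertwine} and the bounds on $W$ and $\cL$. The bound on $\dot W$ follows from \eqref{intertwine}.
\end{proof}

Define $L$ as in \eqref{L0}, with $\max\{w_{vu},0\}$ in place of $w_{vu}$. Then \eqref{struct} holds, and $\|\cL-L\|_*\le3\Lambda\eta+C\eps$. We fix
\begin{equation}\label{eta}
\eta=\min\Big\{\frac1{6\Lambda},\ \frac M{24\Lambda},\ \frac a{2\ell^2\Lambda^{2\ell}}\Big\},
\end{equation}
so that Proposition~\ref{prop:walk} applies to $\cL$.

Next we let each oscillator select the time shift of $\bar x$ that fits its own surroundings. Work on a time interval, starting at $0$, on which $\|y\|_\infty\le\delta_1$, where $\delta_1$ is small. For $|\sigma|\le1$ set
\[
Y(t,\sigma)=x(t)-\bar x(t+\sigma),\qquad\Theta(t,\sigma)=W(t+\sigma)Y(t,\sigma).
\]
By \eqref{intertwine}, $\partial_\sigma\Theta=-\one+\dot WY$ and $\partial_t\Theta=\eps\cL\Theta+W\mathcal R$, where $\mathcal R$ is the Taylor remainder of \eqref{sys} at $\bar x(t+\sigma)$. The phase part of $\mathcal R$ is bounded by $C\eps J|Y|^2$, and its amplitude part by $CJ|Y|^2$. Since $|W_2|+|\dot W|\le\eps\cJ$, we obtain
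\begin{equation}\label{Theta}
|\partial_\sigma\Theta+\one|\le\eps\cJ|Y|,\qquad|\partial_t\Theta-\eps\cL\Theta|\le\eps\cJ|Y|^2 .
\end{equation}
Consequently $\Theta_v(t,\cdot)$ has a unique zero $\psi_v(t)\in[-1,1]$. It is $C^1$ in $t$, and $|\psi|\le2|\Theta(t,0)|\le\cJ y$. Define the phase and amplitude deviations $\zeta_v,\rho_v$ and a local energy by
\[
(\zeta_v,\rho_v)=x_v(t)-\bar x_v(t+\psi_v(t)),\qquad\cE=\zeta^2+|\rho|^2+\eps\Gamma,
\]
where $\Gamma$ is formed from $\psi$.

\begin{lem}\label{lem:mod}
We have $\dot\psi=\eps\cL\psi+N$, and
\[
|N|\le\cJ\cE,\qquad\zeta^2\le\eps\cJ\cE,\qquad\frac d{dt}|\rho|^2\le-\mu|\rho|^2+\eps\cJ\cE .
\]
\end{lem}

\begin{proof}
Write $Y^v=Y(t,\psi_v)$. Then $|Y^v_u|\le|\zeta_u|+|\rho_u|+C|\psi_u-\psi_v|$, so Lemma~\ref{lem:paths} gives
\begin{equation}\label{Yv}
\eps\big[\cJ|Y^v|^2\big]_v+\eps\big[\cJ|Y^v|\big]_v^2\le[\cJ\cE]_v .
\end{equation}
The equation $\Theta_v(t,\psi_v)=0$ and \eqref{Wsmall} give $|\zeta_v|\le\eps[\cJ|Y^v|]_v$. This proves the bound on $\zeta$.

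For $\sigma$ between $\psi_u$ and $\psi_v$ we have $|Y(t,\sigma)|\le|Y^u|+C|\psi_u-\psi_v|\one$. Integrating the first inequality of \eqref{Theta} in $\sigma$ shows that
\[
\big|\Theta_u(t,\psi_v)-(\psi_u-\psi_v)\big|\le C\eps(\psi_u-\psi_v)^2+[\cJ\cE]_u .
\]
Insert this in the second inequality, and use $\cL\one=0$, Lemma~\ref{lem:paths} and \eqref{Yv}. The result is
\[
\big|\partial_t\Theta_v(t,\psi_v)-\eps[\cL\psi]_v\big|\le[\cJ\cE]_v .
\]
Now $\dot\psi_v=-\partial_t\Theta_v/\partial_\sigma\Theta_v$. The denominator differs from $-1$ by at most $\eps[\cJ|Y^v|]_v$, and $\eps(\cL\psi)^2\le\cJ\cE$. With \eqref{Yv}, this gives $|N|\le\cJ\cE$. As $\cE$ is bounded, it also gives $\dot\psi^2\le\cJ\cE$.

Finally, subtract the amplitude equations for $x(t)$ and $\bar x(t+\psi_v)$. Since $\partial_\varphi f(\cdot,\bar r_v)$ and $\dot{\bar r}_v$ are $O(\eps)$, \eqref{damp} yields
\[
\rho_v\cdot\dot\rho_v\le-\mu|\rho_v|^2+C\eps|\rho_v|\big([J|Y^v|]_v+|\dot\psi_v|\big).
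\]
Young's inequality and \eqref{Yv} complete the proof.
\end{proof}

The next estimate takes the place of any decay assumption.

\begin{lem}\label{lem:energy}
Let $\eps$ and $\delta_1$ be small. For a constant $\sigma_0$ with $|\sigma_0|\le\delta_1$, put $e=(\psi-\sigma_0)^2+|\rho|^2$. Then, for $s\le t$,
\begin{equation}\label{energy}
K_0e(t)+c\int_s^tK_{\eps(t-\tau)}\cE(\tau)\,d\tau\le K_{\eps(t-s)}e(s).
\end{equation}
\end{lem}

\begin{proof}
Because $\cL\one=0$,
\[
[\cL(\psi-\sigma_0)^2]_v-2(\psi_v-\sigma_0)[\cL\psi]_v=\sum_u\cL_{vu}(\psi_u-\psi_v)^2 .
\]
By \eqref{Wsmall} and Lemma~\ref{lem:paths}, the right side is at least $[a\Gamma^+-\eta\Gamma-\eps\cJ\Gamma]_v$. Lemma~\ref{lem:mod} and the bounds $|\psi-\sigma_0|\le C\delta_1$ and $\big|\cL|\rho|^2\big|\le\cJ\cE$ now give
\[
\dot e-\eps\cL e\le-a\eps\Gamma^++\eta\eps\Gamma-\mu|\rho|^2+(\eps+\delta_1)\cJ\cE .
\]
Evaluate at time $\tau$ and apply the nonnegative matrix $K=K_{\eps(t-\tau)}$. The left side becomes $\frac d{d\tau}(Ke)$. Lemma~\ref{lem:paths}, \eqref{harnack} and \eqref{eta} show that $aK\Gamma^+\ge2\eta K\Gamma$. By \eqref{absorb}, $K\cJ\cE\le CK\cE$ and $K\zeta^2\le C\eps K\cE$. Therefore
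\[
\frac d{d\tau}(Ke)\le-\big(\min\{\eta,\mu\}-C(\eps+\delta_1)\big)K\cE,
\]
and we integrate over $[s,t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\delta=\|y(0)\|_\infty$.

\underline{Part 1}: We have $|\psi(0)|+|\rho(0)|\le\cJ y(0)$. Taking $\sigma_0=0$ in \eqref{energy} gives
\begin{equation}\label{carleson}
\int_0^tK_{\eps(t-\tau)}\cE(\tau)\,d\tau\le C\delta K_{\eps t}y(0).
\end{equation}
Variation of constants, Lemma~\ref{lem:mod} and \eqref{absorb} then yield
\begin{equation}\label{duhamel}
|\psi(t)-e^{\eps t\cL}\psi(0)|\le C\delta K_{\eps t}y(0),\qquad|\psi(t)|\le CK_{\eps t}y(0).
\end{equation}
Next, $y\le C|\psi|+|\zeta|+|r-\bar r|$ and $|\zeta|\le\eps\cJ y+C\eps|\psi|$. Subtracting the amplitude equations at equal times gives
\[
|r(t)-\bar r(t)|\le e^{-\mu t}y(0)+C\eps\int_0^te^{-\mu(t-s)}Jy(s)\,ds .
\]
By \eqref{harnack} and \eqref{absorb}, $I\le CK_0$ and $K_{\eps s}\le e^{\mu(t-s)/2}K_{\eps t}$ for $s\le t$. Fix $\iota>0$, and let $C_*<\infty$ be the least constant such that $y(t)\le C_*K_{\eps t}(y(0)+\iota\one)$ on our time interval. The preceding bounds give $C_*\le C+C\eps C_*$, so $C_*\le2C$. Letting $\iota\to0$ proves \eqref{pointwise} for as long as $\|y\|_\infty\le\delta_1$. If $\delta_0$ is a small enough multiple of $\delta_1$, continuity extends it to all $t\ge0$.

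From now on the network is strongly connected. By \eqref{harnack}, $K_0\ge c\Lambda^{-n}J^n$ for all $n$, so the phase walk is irreducible. Note that
\begin{equation}\label{K0}
K_0-I=hK_0\cL .
\end{equation}
Its bounded harmonic functions are thus the bounded solutions of $\cL\chi=0$, and its stationary distributions satisfy $\pi\cL=0$.

\underline{Part 2}: By \eqref{pointwise} and approximation, it suffices to show that $\sup_v[K_t]_{vu}\to0$ for each $u$. Let $\Pi_n=n^{-1}\sum_{k<n}K_0^k$. Stopping the walk at its first visit to $u$ shows that $[\Pi_n]_{vu}\le[\Pi_n]_{uu}$. Using \eqref{K0}, we get
\[
\sup_v[K_t]_{vu}\le[\Pi_n]_{uu}+\|K_t-K_t\Pi_n\|_{\infty\to\infty}\le[\Pi_n]_{uu}+nh\|\cL K_t\|_{\infty\to\infty}.
\]
Let $t\to\infty$ and then $n\to\infty$. Since the walk is not positive recurrent, $[\Pi_n]_{uu}\to0$.

\underline{Part 4}: Suppose that bounded harmonic functions are constant. We claim that $\cE_v(t)\to0$ for every $v$. By connectivity, we may then take $\sigma(t)=\psi_{v_0}(t)$ for any fixed $v_0$.

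The components of $\psi$, $\rho$ and $\cE$ are uniformly bounded and uniformly Lipschitz in time. Given $t_n\to\infty$, pass to a subsequence along which their translates by $t_n$ converge locally uniformly on $\R$, and keep the same names for the limits. It suffices to show that the limit $\cE$ vanishes. By dominated convergence the limits satisfy \eqref{energy} and $\dot\psi=\eps\cL\psi+N$, with $|N|\le\cJ\cE$ almost everywhere. In particular
\[
\mathcal I(t):=\int_{-\infty}^tK_{\eps(t-\tau)}\cE(\tau)\,d\tau\le C\delta^2\one .
\]
Set
\[
\chi(t)=\psi(t)-\int_{-\infty}^te^{\eps(t-\tau)\cL}N(\tau)\,d\tau .
\]
By \eqref{absorb} the integral converges absolutely in each component, and $|\psi-\chi|\le C\mathcal I$. Moreover $|\chi|\le C\delta$ and $\chi(t)=e^{\eps(t-s)\cL}\chi(s)$ for $s\le t$. Thus
\[
\cL\chi(t)=\cL K_{\eps(t-s)}(I-h\cL)\chi(s)\to0\qquad(s\to-\infty).
\]
So $\chi$ is harmonic and independent of time, and it equals a constant $\sigma_0$. Decreasing $\delta_0$ if necessary, we have $|\sigma_0|\le\delta_1$. As $s\to-\infty$,
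\[
K_{\eps(t-s)}(\psi(s)-\sigma_0)^2\le CK_{\eps(t-s)}\mathcal I(s)=CK_0\int_{-\infty}^sK_{\eps(t-\tau)}\cE(\tau)\,d\tau\to0
\]
in each component. Each component of $K_{\eps(t-s)}|\rho(s)|^2$ is integrable in $s$, so it tends to zero along a sequence. Hence \eqref{energy} gives $\mathcal I(t)=0$ for all $t$. The diagonal entries of $K_t$ are positive, so $\cE=0$, as claimed.

Conversely, let $\chi$ be bounded, harmonic and nonconstant. For small $\delta'>0$ take $x(0)=\bar x(0)+(\delta'W_1(0)^{-1}\chi,0)$. Then $\Theta(0,0)=\delta'\chi$, and \eqref{Theta} gives $\psi(0)=\delta'\chi+O(\delta'^2)$. By \eqref{duhamel}, $\psi(t)=\delta'\chi+O(\delta'^2)$ uniformly in $t\ge0$. If a function $\sigma(t)$ as in the statement existed, dominated convergence would give $\Theta_v(t,\sigma(t))\to0$. Then $\psi_v(t)-\sigma(t)\to0$ for all $v$, which is impossible for small $\delta'$.

\underline{Part 3}: Bounded harmonic functions of an irreducible recurrent chain are constant, so $\cE_v(t)\to0$ by the proof of part 4. Let $\pi$ be the stationary distribution. Then $\pi K_t=\pi$, and hence $\pi\cJ\le C\pi$. Applying $\pi$ to \eqref{carleson} shows that $\frac d{dt}\pi\psi=\pi N$ is integrable on $[0,\infty)$. Thus $\pi\psi(t)$ has a limit $\sigma$, with $|\sigma|\le C\delta$. Since $\psi$ is bounded and $\psi_u-\psi_v\to0$ for all $u,v$, we conclude that $\psi_v\to\sigma$ for every $v$. As $(\zeta_v,\rho_v)\to0$, the proof is complete.
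\end{proof}

\section{Applications}\label{sec:appl}

In this section all couplings equal one function $G$, with interaction function $H$.

\subsection{Stability of the Synchronous Solution}

If $G(X,X)=0$, then $X_v=\gamma(t)$ solves \eqref{full} and has $w_{vu}=H'(0)$. This gives at once the following.

\begin{cor}
Suppose that $G(X,X)=0$ and $H'(0)>0$. Then Theorem~\ref{thm:main} applies to the synchronous solution on every network with input weights at most $D$, with the same $\eps_0$, $\delta_0$ and $C$ for all such networks.
\end{cor}

\subsection{Phase-Locked Solutions on Planar Lattices}

Let $V\subset\Z^2$ be connected, and consider
\begin{equation}\label{lattice}
\dot X_v=F(X_v)+\eps\sum_{u\sim v}G(X_v,X_u).
\end{equation}
The sum runs over the four nearest neighbours, and a neighbour outside $V$ is replaced by $v$ itself. For diffusive coupling this is the no-flux boundary condition. Put $\cH^0_v(\theta)=\sum_{u\sim v}H(\theta_u-\theta_v)$ and $\Omega_0=12\|H\|_\infty+8$. The next lemma is a Lyapunov--Schmidt reduction whose constants do not depend on $V$.

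\begin{lem}\label{lem:LS}
For small $\eps$ there is a map $\cH^1(\theta,\Omega)$, defined for $\theta\in(\R/2\pi\Z)^V$ and $|\Omega|\le\Omega_0$, with the following properties.
\begin{enumerate}
\item If $\cH^0(\theta)+\cH^1(\theta,\Omega)=\Omega\one$, then \eqref{lattice} has a phase-locked solution with
\begin{equation}\label{form}
T=\frac{2\pi}{1+\eps\Omega},\qquad\bar\varphi_v(t)=(1+\eps\Omega)t+\theta_v+O(\eps).
\end{equation}
\item The map is $C^1$ in the supremum norm, $|\cH^1|\le C\eps$, and $|D_\theta\cH^1|\le J\sum_{n\ge1}(C\eps J)^n$.
\item Adding a constant to $\theta$ leaves $\cH^1$ unchanged and shifts the solution in time. The construction commutes with the lattice symmetries of $V$, and with extension from a square to $\Z^2$ by even reflection.
\end{enumerate}
\end{lem}

\begin{proof}
Use the time $s=(1+\eps\Omega)t$, and write $x_v=(s+\theta_v+p_v(s),r_v(s))$ with $p_v,r_v$ continuous and $2\pi$-periodic and $|r_v|\le r_0$. Let $g_v(x)$ and $k_v(x)$ be the two sums in \eqref{sys}, and let $\langle\cdot\rangle$ denote the mean in $s$. Define $(\tilde p,\tilde r)$ as the periodic solution of
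\begin{align*}
(1+\eps\Omega)\tilde p_v'&=\eps\big(g_v(x)-\langle g_v(x)\rangle\big),&\langle\tilde p_v\rangle&=0,\\
(1+\eps\Omega)\tilde r_v'&=f(s+\theta_v+p_v,\tilde r_v)+\eps k_v(x),&|\tilde r_v|&\le r_0 .
\end{align*}
By \eqref{damp} it exists, is unique and is $O(\eps)$. In particular $\partial_\varphi f(\cdot,\tilde r_v)=O(\eps)$. Measuring variations at each site by their supremum in $s$, we therefore have
\[
|\delta\tilde p|+|\delta\tilde r|\le C\eps J\big(|\delta\theta|+|\delta p|+|\delta r|\big).
\]
The uniform contraction principle gives a unique fixed point, which is $C^1$ in $(\theta,\Omega)$. Iterating the last bound gives $|D_\theta(p,r)|\le\sum_{n\ge1}(C\eps J)^n$. The fixed point solves \eqref{sys} exactly when $\langle g_v(x)\rangle=\Omega$ for all $v$. Put $\cH^1_v=\langle g_v(x)\rangle-\cH^0_v(\theta)$. Parts 1 and 2 follow, and part 3 follows from uniqueness.
\end{proof}

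We look for lags $\theta=\theta^0+\phi$, where $\theta^0$ is a given circle-valued pattern and $\phi$ is real-valued and vanishes at one fixed site. Let $d^0_{vu}\in(-\pi,\pi)$ be the increment of $\theta^0$ from $v$ to a neighbour $u$, and set
\[
d_{vu}=d^0_{vu}+\phi_u-\phi_v .
\]
We shall construct solutions on finite sets with uniform bounds on $d_{vu}$. If these sets increase to an infinite $V$, the Arzel\`a--Ascoli theorem gives a subsequence along which $\phi$, $\Omega$ and the solutions converge at every site. The limit is a phase-locked solution on $V$ with the same bounds. It satisfies \eqref{form} and
\begin{equation}\label{approx}
\cH^0_v(\theta)=\Omega+O(\eps).
\end{equation}

\subsection{Existence and Stability of Rotating Waves}

Let $V_n=\{1-n,\dots,n\}^2$. Let $\mathsf R$ be the counterclockwise quarter turn about $(\frac12,\frac12)$, and let $\vartheta_v$ be the polar angle of $v$ about this point.

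\begin{thm}\label{thm:rot}
Let $H_*\in C^1[-\frac\pi2,\frac\pi2]$ have $H_*'>0$ on $(-\frac\pi2,\frac\pi2)$. There is an $\eta_*>0$, depending only on $H_*$, with the following property. If $\|H-H_*\|_{C^1[-\pi/2,\pi/2]}\le\eta_*$, then there is an $\eps_0>0$ such that for $0<\eps\le\eps_0$, on $\Z^2$ and on every $V_n$ with $n\ge3$, system \eqref{lattice} has a phase-locked solution with
\[
X_{\mathsf Rv}(t)=X_v(t+T/4).
\]
Theorem~\ref{thm:main} applies to these solutions, with constants independent of the domain.
\end{thm}

In particular one may take $H_*=H$ whenever $H'>0$ on $(-\frac\pi2,\frac\pi2)$.

\begin{proof}
We work on $V_n$, with $\theta^0=\vartheta$ and with $\phi$ invariant under $\mathsf R$. The four edges of $V_1$, which we call \emph{core edges}, then have $d=\pm\pi/2$. For $\tau\in[0,1]$ let $H_\tau(s)=\tau H(s)+(1-\tau)s$, and consider
\begin{equation}\label{homotopy}
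\sum_{u\sim v}H_\tau(d_{vu})+\tau\cH^1_v(\theta,\Omega)=\Omega,\qquad v\in V_n .
\end{equation}
Take a solution with all $|d_{vu}|\le\pi/2$, and extend it to $\Z^2$ by even reflection. The extension solves \eqref{homotopy} everywhere. Images of core edges are again called core edges. The sum of $d$ around any unit square other than a core square is zero.

Let $q_v=d_{v,v+e_1}$, and let $\mathcal C$ be the set of $v$ for which $\{v,v+e_1\}$ is a core edge. It consists of well separated, vertically adjacent pairs, and on each pair $q$ takes the values $\pi/2$ and $-\pi/2$. Let $\mathcal S$ be the set of sites outside $\mathcal C$ with a neighbour in $\mathcal C$. For $v\notin\mathcal C$ and $u\sim v$ we have $d_{v+e_1,u+e_1}=d_{vu}+q_u-q_v$. Also $\cH^1_{v+e_1}(\theta,\Omega)=\cH^1_v(\theta+q,\Omega)$ by translation invariance. Subtracting the equation at $v$ from that at $v+e_1$ gives
\begin{equation}\label{diff}
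\sum_{u\sim v}\big[H_\tau(d_{vu}+q_u-q_v)-H_\tau(d_{vu})\big]+[Bq]_v=0,\qquad v\notin\mathcal C,
\end{equation}
where $B=\tau\int_0^1D_\theta\cH^1(\theta+sq,\Omega)\,ds$. By Lemma~\ref{lem:LS}, $B\one=0$ and $|B|\le J\sum_{k\ge1}(C\eps J)^k$.

\underline{A bound next to the core}: We claim that $|q|\le\beta_0$ on $\mathcal S$, for some $\beta_0<\pi/2$ depending only on $H_*$, once $\eta_*$ and $\eps$ are small. Replacing $H$ by $H_*$ and dropping $B$ changes \eqref{diff} by at most $8\eta_*+C\eps$. The functions $\tau H_*(s)+(1-\tau)s$ are uniformly Lipschitz and strictly increasing, and their inverses have a common modulus of continuity. Suppose that $v\notin\mathcal C$ and $q_v\ge\pi/2-s'$. Then each of the four modified brackets is at most $O(s')$. Their sum is nearly zero, so each is at least $-O(s')-8\eta_*-C\eps$. Hence, given $s>0$, we get $q_u\ge\pi/2-s$ for all $u\sim v$, provided $s'$ and $8\eta_*+C\eps$ are small in terms of $s$ and $H_*$.

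From any site of $\mathcal S$, a site where $q=-\pi/2$ can be reached in at most four steps, each starting outside $\mathcal C$. Four applications of the last statement therefore bound $q$ away from $\pi/2$ on $\mathcal S$. The lower bound is proved in the same way.

Now set $\beta=\frac12(\beta_0+\frac\pi2)$, $a=\frac14\min\{1,\min_{[-\beta,\beta]}H_*'\}$ and $b=\max H_*'+2$. Let $\eta$ be given by Theorem~\ref{thm:main} with $\ell=3$ and $D=4$. Decrease $\eta_*$ so that $\eta_*\le\min\{a,\eta/2\}$. Then $2a\le H_\tau'\le b$ on $[-\beta,\beta]$.

\underline{A bound everywhere}: We claim that the maximum of $|d|$ over the non-core edges cannot equal $\beta$. Suppose it does. By rotation it is attained on a horizontal edge, say $q_{v_0}=\beta$; the other sign is treated alike. Put $\xi=\beta-q$. Then $\xi_{v_0}=0$, $\xi\ge0$ off $\mathcal C$, and $|\xi|\le\pi$. There is a $C_1\ge1$, independent of $n$, $\tau$ and $\eps$, such that
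\begin{equation}\label{step}
|\xi_u|\le C_1\big(|\xi_v|+[\,|B|\,|\xi|\,]_v\big)\qquad\text{for all }u\sim v .
\end{equation}
For $v\in\mathcal C\cup\mathcal S$ this holds because $|\xi_v|\ge\beta-\beta_0$. For any other $v$, no core edge occurs in the sum in \eqref{diff}. That equation then reads $\sum_{u\sim v}\tilde w_{vu}(\xi_u-\xi_v)+[B\xi]_v=0$, with $\tilde w_{vu}\in[2a,b]$ and $\xi_u\ge0$, and \eqref{step} follows.

Let $\Xi=\sup_u(4C_1)^{-|u-v_0|_1}|\xi_u|$. For small $\eps$, the bound on $B$ gives
\[
[\,|B|\,|\xi|\,]_v\le C\eps\,\Xi\,(4C_1)^{|v-v_0|_1}.
\]
For each $u\ne v_0$, apply \eqref{step} with a neighbour $v$ closer to $v_0$. This gives $\Xi\le(1+C\eps)\Xi/4$. Hence $\xi\equiv0$, which is false on $\mathcal C$.

\underline{Conclusion}: Let $\mathcal O$ be the bounded open set of pairs $(\phi,\Omega)$ with $|\Omega|<\Omega_0$ and $|d|<\beta$ on non-core edges. By symmetry, \eqref{homotopy} has as many independent equations as unknowns. Its left side is smaller than $\Omega_0$ in modulus on $\overline{\mathcal O}$. By the second claim, it therefore has no solution on $\partial\mathcal O$.

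At $\tau=0$ it is a discrete Poisson equation with a unique, nondegenerate solution. For that solution $q$ is periodic and harmonic off $\mathcal C$, so $|q|\le\pi/2$, and the vertical differences obey the same bound by rotation. The first claim and the maximum principle then give $|q|\le\beta_0$ off $\mathcal C$. Thus this solution lies in $\mathcal O$. The Brouwer degree is $\pm1$, and there is a solution in $\mathcal O$ at $\tau=1$.

Lemma~\ref{lem:LS} turns it into a phase-locked solution. This has the stated symmetry because $\theta_{\mathsf Rv}=\theta_v+\pi/2$. Letting $n\to\infty$ gives the solution on $\Z^2$. In all cases $\bar\theta=\theta+O(\eps)$, so $a\le w_{vu}\le b$ on non-core edges and $-\eta\le w_{vu}\le b$ on core edges. Each core edge is bypassed by three non-core edges. Hence Hypothesis~\ref{hyp:erm} holds with $\ell=3$.
\end{proof}

\subsection{Waves Anchored at Holes}

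The condition on $(-\frac\pi2,\frac\pi2)$ is forced on us by the large phase differences at the core. For waves that circulate around obstacles, a generic condition at the origin is enough. Suppose that $H'(0)>0$ and $H''(0)\ne0$. Then there is a $\beta\in(0,\pi/2)$ such that
\begin{equation}\label{disp}
H'(s)\ge c,\qquad\pm s\big(H'(s)-H'(-s)\big)\ge cs^2\qquad(|s|\le\beta),
\end{equation}
where $\pm$ is the sign of $H''(0)$. Replacing $(H(s),\theta,\Omega)$ by $(-H(-s),-\theta,-\Omega)$ reverses this sign and preserves the weights $H'(d_{vu})$. In the proofs below we therefore take the upper sign.

Split $H-H(0)$ into its even and odd parts $H_e$ and $H_o$. On $[-\beta,\beta]$ we have $H_e(s)\ge cs^2$ and $|H_o(s)|\le C|s|$. Let $\chi$ be finitely supported, and suppose that $|d|\le\beta$ on all edges meeting its support. Grouping terms by edges and using Young's inequality, we find
\begin{equation}\label{cacc}
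\begin{split}
\sum_v\chi_v^2\big(\cH^0_v(\theta)-4H(0)\big)&=\sum_{\{v,u\}}\big[(\chi_v^2+\chi_u^2)H_e(d_{vu})+(\chi_v^2-\chi_u^2)H_o(d_{vu})\big]\\
&\ge c\sum_{\{v,u\}}(\chi_v^2+\chi_u^2)d_{vu}^2-C\sum_{\{v,u\}}(\chi_v-\chi_u)^2 .
\end{split}
\end{equation}

\begin{thm}\label{thm:holes}
Suppose that $H'(0)>0$ and $H''(0)\ne0$, and fix $\beta$ as in \eqref{disp}. There are $\beta_1,\eps_0>0$ with the following property. Let $V\subset\Z^2$ be any connected set, and let $\theta^0$ be a circle-valued pattern on $V$ with $|d^0|\le\beta_1$. Then for $0<\eps\le\eps_0$ system \eqref{lattice} has a phase-locked solution of the form \eqref{form}, with $\theta=\theta^0+\phi$ and $|d|\le\beta$. In particular $\theta$ has the same winding numbers as $\theta^0$. Theorem~\ref{thm:main} applies to this solution, with constants independent of $V$ and $\theta^0$.
\end{thm}

\begin{proof}
By exhaustion we may assume that $V$ is finite. On the set $\{|d|\le\beta,\ |\Omega|\le\Omega_0\}$ consider
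\[
\cH^0_v(\theta)+\tau\cH^1_v(\theta,\Omega)-(1-\tau)\big(\cH^0_v(\theta^0)-4H(0)\big)=\Omega,\qquad\tau\in[0,1].
\]
A solution has $|\Omega|<\Omega_0$ and $\cH^0_v(\theta)=\Omega+O(\beta_1+\eps)$. At a maximum of $\phi$ we have $d_{vu}\le\beta_1$, and at a minimum $d_{vu}\ge-\beta_1$. Since $H$ is increasing, it follows that $|\Omega-4H(0)|\le C(\beta_1+\eps)$.

Fix $v$ and $\varrho\ge2$, and use \eqref{cacc} with $\chi_u=\max\{0,1-\log(1+|u-v|)/\log\varrho\}$. For $u\sim v$ this gives
\[
d_{vu}^2\le\frac C{\log\varrho}+C\varrho^2(\beta_1+\eps).
\]
Choose $\varrho$ large, and then $\beta_1<\beta$ and $\eps_0$ small, so that $|d|\le\beta/2$. No solution then lies on the boundary of our set.

At $\tau=0$, the strong maximum principle shows that $(\phi,\Omega)=(0,4H(0))$ is the only solution. Applied to the linearized equation, it shows that this solution is nondegenerate. By degree theory there is a solution at $\tau=1$, and Lemma~\ref{lem:LS} applies. Hypothesis~\ref{hyp:erm} holds with $\ell=1$ by \eqref{disp}.
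\end{proof}

\subsection{Spiral Waves}

We now show that dispersion winds these waves into spirals, and that the centre of a spiral imposes its phase on the whole lattice. This is a lattice counterpart of the outward transport described for planar spirals in \cite{SS}. We consider two situations.
\begin{itemize}
\item[(F)] \emph{Free spirals.} Here $V=\Z^2$ and $H$ is as in Theorem~\ref{thm:rot}. In addition $H$ is \emph{dispersive}: $H''(0)\ne0$, and $H'(s)\ne H'(-s)$ for $0<s<\pi/2$. We put $j=k=1$ and take the solution constructed in Theorem~\ref{thm:rot}.
\item[(A)] \emph{Anchored spirals.} Here $H'(0)>0$, $H''(0)\ne0$ and $V=\Z^2\setminus V_k$. For an integer $j\ne0$ we let $\theta^0=j\vartheta$, with $k$ so large that $|d^0|\le\beta_1$. We take the solution obtained in Theorem~\ref{thm:holes} from the sets $V_n\setminus V_k$.
\end{itemize}
In both cases \eqref{disp} holds, with $|d|\le\beta$ on all non-core edges. Constants may now depend on $j$ and $k$.

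\begin{thm}\label{thm:spiral}
In cases {\rm(F)} and {\rm(A)} there are $c,C>0$ such that, for all sufficiently small $\eps>0$, the solution
\[
\bar\varphi_v(t)=(1+\eps\Omega)t+j\vartheta_v+\phi_v+O(\eps)
\]
has the following properties, where $\pm$ is the sign of $H''(0)$.
\begin{enumerate}
\item Its frequency differs from the synchronous one: $\pm(\Omega-4H(0))\ge c$.
\item Its lags grow linearly with the radius: $c|v|-C\le\mp\phi_v\le C(1+|v|)$.
\item Its phase walk is positive recurrent. Hence every solution with $\|y(0)\|_\infty\le\delta_0$ converges at each site to one time shift of the wave.
\end{enumerate}
\end{thm}

Part 2 says that the curves of constant phase are spirals whose radius is comparable to the angle through which they have turned.

\begin{proof}
We prove parts 1 and 2 on the approximating domains, uniformly for large $n$.

\underline{Part 1}: For large $k'$, choose $\chi$ equal to $1$ on $V_{k'}\setminus V_{k+1}$, zero on $V_{k+1}$ and outside $V_{2k'}$, and linear in the distance from $V_{k'}$ in between. Then $\sum(\chi_v-\chi_u)^2$ is bounded independently of $k'$. The boundary cycle of $V_i$ has fewer than $8i$ edges, and $d$ sums to $2\pi j$ along it. So $\sum d^2\ge c/i$ on this cycle. By \eqref{approx} and \eqref{cacc},
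\[
\big(\Omega-4H(0)+C\eps\big)\sum_v\chi_v^2\ge c\log k'-C .
\]
Fix $k'$ so that the right side is at least $1$. For small $\eps$ we obtain $\Omega-4H(0)\ge\Omega_*$, with $\Omega_*>0$ independent of $n$ and $\eps$.

\underline{Part 2}: The upper bound holds because $\phi$ has bounded increments. For the lower bound, let $c_0>0$ be small and let $v$ maximize $\phi_v+c_0|v|$. Then $d_{vu}\le c_0+C/(1+|v|)$ for all $u\sim v$. If $|v|$ is large, the monotonicity of $H$ and \eqref{approx} give $\Omega_*\le C(c_0+|v|^{-1}+\eps)$. For small $c_0$ and $\eps$ this bounds $|v|$. The maximum is therefore at most $C$.

\underline{Part 3}: We work on the infinite domain and build a Lyapunov function for the walk. The weights of $L^0$ may be taken to be $H'(d_{vu})$, which changes them only by $O(\eps)$. For $i=1,2$ let $q^i_v=d_{v,v+e_i}$, with $q^i_v=0$ if the edge is missing. Put $s^i_v=\max_{u\sim v}|q^i_u-q^i_v|$ and $s_v=s^1_v+s^2_v$. For large $|v|$, taking differences in \eqref{approx} gives
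\[
\sum_{u\sim v}\big[H(d_{vu}+q^i_u-q^i_v)-H(d_{vu})\big]=O(\eps).
\]
Taylor's theorem and the bounds $c\le H'\le C$ now give, respectively,
\[
|[L^0q^i]_v|\le C\big((s^i_v)^2+\eps\big),\qquad\max_{u\sim v}(q^i_u-q^i_v)_+\ge cs^i_v-C\eps .
\]
Since $e^z-1\ge z+z_+^2/2$, it follows for $p\ge1$ that
\[
e^{-pq^i_v}[L^0e^{pq^i}]_v\ge(cp^2-Cp)(s^i_v)^2-Cp^2\eps .
\]
Fixing a large $p$, we get
\begin{equation}\label{bern}
[L^0(e^{pq^1}+e^{pq^2})]_v\ge cs_v^2-C\eps .
\end{equation}

Next, $d_{v,v-e_i}=-q^i_v+O(s_v)$. Part 1 and \eqref{approx} therefore give
\[
\Omega_*\le C\big((q^1_v)^2+(q^2_v)^2+s_v+\eps\big).
\]
Combining this with \eqref{disp} and Young's inequality, we find a $c_1>0$, independent of $\eps$, such that
\[
[L^0\phi]_v=\sum_iq^i_v\big(H'(q^i_v)-H'(-q^i_v)\big)+O(s_v+|v|^{-1})\ge3c_1-C(s_v^2+|v|^{-1}+\eps).
\]
Let $U=-\phi-C_2(e^{pq^1}+e^{pq^2})+C_3$. By \eqref{bern}, for large $C_2$ and small $\eps$ we have $L^0U\le-2c_1$ outside a finite set $V_*$. By part 2 we can choose $C_3$ so that $U\ge0$. The increments of $U$ are bounded independently of $\eps$. Hence $|(\cL-L^0)U|\le C\eps$, by \eqref{Wsmall} and Lemma~\ref{lem:paths}, and
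\[
\cL U\le-c_1\one+C\one_{V_*}.
\]

Let $U_n=\min\{U,n\}$. The vectors $\cL U_n$ are uniformly bounded and converge to $\cL U$ at each site. By \eqref{K0}, $K_0U_n\le U+C$, so
\[
\int_0^tK_s\cL U_n\,ds=K_tU_n-K_0U_n\ge-U-C .
\]
Letting $n\to\infty$ gives $C\int_0^t[K_s\one_{V_*}]_v\,ds\ge c_1t-U_v-C$. Thus $K_s\one_{V_*}$ does not tend to zero. By the proof of part 2 of Theorem~\ref{thm:main}, the walk must be positive recurrent. Part 3 of that theorem gives the convergence.
\end{proof}

\begin{rmk}
Case (F) contains $H(s)=\sin s+\frac q2\sin^2s$ for all $0<|q|<1$, so the even part of $H$ need not be small. It also contains $H(s)=\sin(s+\alpha)-\sin\alpha$ for small $\alpha\ne0$, together with a $C^2$ neighbourhood of that function. In each instance the conclusion holds for every pair $F,G$ with the given interaction function.
\end{rmk}

\section{Discussion}\label{sec:disc}

We have shown that a uniform sign condition on the phase model guarantees stability of the underlying oscillators, at a coupling strength that does not depend on the size or shape of the network. Random walks enter as they did in \cite{B1}, but the only properties needed are positivity, the one-step comparison \eqref{harnack}, and smoothing in time. These hold on every directed graph, and they survive the sign-changing corrections produced by the amplitudes.

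Several questions remain. Theorem~\ref{thm:main} assumes that a phase-locked solution of the full system is given; we have proved existence only for the patterns of Section~\ref{sec:appl}. Rates of convergence require further information on $K_t$. For the spirals we expect exponential convergence at each site, but we have not proved it. We have also not determined their exact asymptotic shape, or whether they are unique. Finally, Hypothesis~\ref{hyp:erm} permits only slightly negative weights. This excludes free spirals for a sinusoidal $H$ with a large phase lag, where the core connections are strongly repelling. Anchored spirals exist for every lag $0<|\alpha|<\pi/2$ by Theorem~\ref{thm:spiral}, and it would be interesting to know what happens to them as the hole shrinks.

\end{document}
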